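\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bU}{\mathbf U}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bff}{\mathbf f}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\sC}{\mathcal C}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\sG}{\mathcal G}
\newcommand{\sA}{\mathcal A}
\newcommand{\mbz}{\mathbb Z}
\newcommand{\mbc}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\oV}{{}^{\omega}V}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

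\begin{document}
\title[Factorization and rigidity]{Quantum current algebras and parabolic quantum affine algebras: factorization and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathbf U$ be a quantum affine algebra of any type, twisted or not, specialized with divided powers at any nonzero element $q$ of any field. Let $\mathbf P_J$ be a proper parabolic subalgebra, for instance a quantum current algebra or the Borel subalgebra. We prove that the category of finite dimensional weight $\mathbf P_J$-modules is the Deligne tensor product of the category of finite dimensional $\mathbf U$-modules and the category of nilpotent $\mathbf P_J$-modules. In particular, the irreducible $\mathbf P_J$-modules are exactly the tensor products of an irreducible $\mathbf U$-module with an irreducible module for the Levi subalgebra. Moreover, restriction from $\mathbf U$ to $\mathbf P_J$ preserves Ext groups in all degrees. In level zero the equivalence is monoidal if the field is algebraically closed and $q$ is not a root of unity, and we show that this can fail at a root of unity. The results strengthen Fu's rigidity and classification theorems for $\mathbf U_{\mathbf v}(\mathfrak{gl}_n[t])$.
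\end{abstract}
\maketitle

\section{Introduction}

The finite dimensional irreducible modules of a quantum affine algebra $\bU$, classified by Chari--Pressley \cite{CP}, are determined by the positive half of $\bU$. Benkart--Terwilliger \cite{BT} for $\widehat{\mathfrak{sl}}_2$, and Bowman \cite{Bo} for all affine types, proved that $\bU$ and its Borel subalgebra have the same finite dimensional irreducible modules, up to twisting by characters. They work in characteristic zero, with $q$ not a root of unity.

Between the Borel subalgebra and $\bU$ lie the parabolic subalgebras $\bP_J$, among them the quantum current algebra $\bU(\mathfrak g[t])$. Kodera--Wada \cite{KW} classified the finite dimensional irreducible modules of the quantum current algebra of $\mathfrak{sl}_n$. Bostanci--Kus \cite{BK} obtained a classification by polynomials of bounded degree in untwisted type, under a condition on $J$ which they call repetition-free. For $\bU_{\mathbf v}(\mathfrak{gl}_n[t])$, Fu \cite[Th.~9.17, 9.19]{Fu} proved two theorems. The first is a rigidity theorem: the polynomial irreducible modules $L(\bQ)$ of quantum affine $\mathfrak{gl}_n$ stay irreducible on restriction, and every affine-polynomial irreducible module is such a restriction. The second says that the polynomial irreducible modules form a family $V(\bQ,\mu)$. Here $V(\bQ,\mu)$ arises as a subquotient of $L(\bQ)\ot E(\mu)$, where $E(\mu)$ is an evaluation module at $t=0$.

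All these results concern irreducible modules away from roots of unity. For the Lie algebra $\mathfrak g[t]$ over $\mbc$ more is true. A finite dimensional module factors through $\mathfrak g\ot\mbc[t]/(t^Nf)$ for some $f$ with $f(0)\neq0$. By the Chinese remainder theorem, this Lie algebra is the direct sum of a quotient of the loop algebra and a truncated current algebra (see \cite{Ko} for the use of such decompositions in computing extensions). After quantization there is no coefficient ring to decompose. Does the decomposition of the module category survive?

We show that it does, for every affine type, every proper parabolic subalgebra, every field and every $q\ne 0$. Let $\sC$ and $\sC_J$ be the categories of finite dimensional weight modules for $\bU$ and $\bP_J$. Let $\sN_J\subseteq\sC_J$ consist of the modules on which the Chevalley generators $E_i^{(n)}$ generate a nilpotent algebra. Our main theorem (Theorem \ref{main}) is an equivalence
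\[
\sC\boxtimes\sN_J\xrightarrow{\ \sim\ }\sC_J,\qquad M\boxtimes N\longmapsto M\ot N.
\]
We complement it with the following results.
\begin{itemize}
\item The irreducible objects of $\sC_J$ are exactly the tensor products $L\ot E(\la)$, where $L$ is an irreducible $\bU$-module and $E(\la)$ is an irreducible module for the Levi subalgebra (Theorem \ref{classification}). No condition on the type, on $J$ or on $q$ is needed. In particular, $V(\bQ,\mu)$ is the whole of $L(\bQ)\ot E(\mu)$ (Corollary \ref{gln}).
\item Rigidity holds for all finite dimensional modules and in all cohomological degrees: $\Ext^n_{\sC}(M,M')\cong\Ext^n_{\sC_J}(M,M')$ for $n\geq0$ (Theorem \ref{rigidity}).
\item In level zero, and over an algebraically closed field, the equivalence is monoidal when $q$ is not a root of unity (Theorem \ref{monoidal}). This is false for $\bU(\mathfrak{sl}_2[t])$ when $q^2=-1$ (Proposition \ref{example}).
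\end{itemize}

The proofs use neither Drinfeld generators nor the classification of irreducible $\bU$-modules. They rest on rank one induction \cite{APW} and on Kashiwara's theory of Demazure modules \cite{Ka}. The idea of deriving vanishing theorems from the latter is due to Ryom-Hansen \cite{RH}, and Lemma \ref{demazure} adapts his argument. Lemma \ref{serre} plays the role that the split decompositions play in \cite{BT,Bo}. For $q=1$ in characteristic zero, Theorem \ref{vanishing} follows from the work of Garland--Lepowsky \cite{GL}.

The paper is arranged as follows. In \S2 we introduce the algebras and categories, and \S3 treats rank one. In \S4 we prove an extension criterion and a vanishing theorem, which we apply to the Borel subalgebra in \S5. The main theorem is proved in \S6. In \S7 we discuss the tensor structure and the case of $\mathfrak{gl}_n$.

The following notation is used throughout. Let $\kk$ be a field and $q\in\kk^\times$. Let $C=(c_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix of affine type with symmetrizing integers $d_i$, and put $q_i=q^{d_i}$. Let $X=\bigoplus_{i\in I}\mbz\La_i$. We write $\la=\sum\la_i\La_i$ for $\la\in X$ and set $\al_j=\sum_ic_{ij}\La_i$. Every proper subset of $\{\al_i\}_{i\in I}$ is linearly independent. Fix positive integers $a_i^\vee$ with $\sum_ia_i^\vee c_{ij}=0$ for all $j$. The \emph{level} of $\la$ is $\sum_ia_i^\vee\la_i$.

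\section{The parabolic subalgebras $\bP_J$}

\subsection{The algebra $\bP_J$}
Let $\bff$ be the specialization at $v=q$ of Lusztig's integral form. It is generated by divided powers $\theta_i^{(n)}$ and graded by $\mathbb N[I]$. Let $\bU$ be the corresponding specialization of the modified quantum group with weight lattice $X$ \cite[31.1]{Lu}. For $J\subseteq I$, let $\bff_J$ be the subalgebra generated by the $\theta_j^{(n)}$ with $j\in J$, and let
\[
\bP_J=\operatorname{span}\{x^+1_\la y^-\mid x\in\bff,\ y\in\bff_J,\ \la\in X\}\subseteq\bU.
\]
Thus $\bP_I=\bU$, and $\bB=\bP_\emptyset$ is the Borel subalgebra. The Levi subalgebra $\bU_J$ is defined in the same way with $x,y\in\bff_J$.

All modules are unital. A $\bP_J$-module is therefore $X$-graded and carries operators $E_i^{(n)}$ ($i\in I$) and $F_j^{(n)}$ ($j\in J$). It is \emph{integrable} if each vector is killed by these operators for large $n$. We write $\bU^+\cong\bff$ for the algebra of the $x^+$, so that a $\bB$-module is an $X$-graded $\bU^+$-module. Let $\kk_\la$ be the one dimensional $\bB$-module of weight $\la$, and $\kk=\kk_0$. When $q$ is not a root of unity, our modules are the usual modules of type $1$. If $C$ is the untwisted matrix attached to a simple Lie algebra $\mathfrak g$ and $J$ is the set of nodes of $\mathfrak g$, the $\bP_J$-modules of level zero are the modules for $\bU(\mathfrak g[t])$.

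Tensor products are formed as in \cite[3.1.5]{Lu}. In particular,
\begin{equation}\label{coproduct}
\Delta(E_i^{(n)})=\sum_{a+b=n}q_i^{ab}E_i^{(a)}K_i^b\ot E_i^{(b)},
\end{equation}
where $K_i$ acts on the weight space of weight $\la$ by $q_i^{\la_i}$. A finite dimensional module $V$ has two duals, $V^*$ and ${}^*V$. The functor $-\ot V^*$ is right adjoint to $-\ot V$, and ${}^*V\ot-$ is right adjoint to $V\ot-$.

Fix a node $0\in I$, chosen outside $J$ if $J\neq I$. Let $\widetilde X=X\times\mbz$ and $\widetilde\al_i=(\al_i,\delta_{i,0})$. The $\widetilde\al_i$ are linearly independent. Modules with weights in $\widetilde X$ are called \emph{graded}, and the second coordinate is the \emph{degree}. Everything in \S\ref{weyl}, \S3, \S4.1 and \S\ref{criterion} holds verbatim for graded modules.

\subsection{The categories $\sC_J$ and $\sN_J$}
Let $\sC_J$ be the category of finite dimensional $\bP_J$-modules, and $\sC=\sC_I$. We call $N\in\sC_J$ \emph{nilpotent} if all its composition factors over $\bB$ are of the form $\kk_\la$. Equivalently, $\bU^+_\nu N=0$ for almost all $\nu\in\mathbb N[I]$. The nilpotent modules form a full subcategory $\sN_J$, closed under subquotients, extensions, tensor products and duals. A module is \emph{locally finite} if it is a union of finite dimensional submodules. For such a module $V$, let
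\[
\Gamma(V)=\{x\in V\mid \bU_\nu^+x=0\text{ for almost all }\nu\}.
\]

\begin{Lem}\label{nil}
$(1)$ If $V$ is a locally finite $\bP_J$-module, then $\Gamma(V)$ is a $\bP_J$-submodule.

$(2)$ Let $J\neq I$. The irreducible objects of $\sN_J$ are the irreducible $\bU_J$-modules $E(\la)$ with highest weight in $X_J^+=\{\la\in X\mid\la_j\geq0\text{ for }j\in J\}$, where $E_i^{(n)}$ acts as zero for $i\notin J$ and $n\geq1$. Their endomorphism algebras are equal to $\kk$.
\end{Lem}
\begin{proof}
For a weight vector $x$, the commutation relations give
\[
\bU_\nu^+F_j^{(n)}x\subseteq\sum_{0\leq t\leq n}F_j^{(n-t)}\bU^+_{\nu-tj}x.
\]
This proves (1). For (2), grade $\bP_J$ by the total degree in the $E_i$ with $i\notin J$. The part of positive degree is an ideal which acts nilpotently on any object of $\sN_J$, and hence as zero on an irreducible one. Conversely, finite dimensional $\bU_J$-modules are nilpotent, since the $\al_j$ ($j\in J$) are linearly independent. The rest is highest weight theory for $\bU_J$, which is of finite type.
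\end{proof}

If $\sA$ is one of these categories, let $\sO(\sA)$ be the Hopf algebra of matrix coefficients of its objects, with counit $\epsilon$. Then $\sA$ is the category of finite dimensional $\sO(\sA)$-comodules. Under right translation, $\sO(\sA)$ is a locally finite module and an injective comodule. For $V\in\sA$ we have
\begin{equation}\label{regular}
\Hom(V,\sO(\sA))\cong\Hom_\kk(V,\kk),\qquad V\ot\sO(\sA)\cong\sO(\sA)^{\oplus\dim V},
\end{equation}
the first isomorphism being $\phi\mapsto\epsilon\phi$. We write $\Ext_\sA$ for Ext groups of comodules. For $V\in\sA$, the functors $\Ext^n_\sA(V,-)$ commute with direct limits, and on $\sA$ they agree with the Yoneda Ext groups. The Deligne product $\sC\boxtimes\sN_J$ is the category of finite dimensional comodules over $\sO(\sC)\ot\sO(\sN_J)$.

\subsection{Weyl modules and Demazure modules}\label{weyl}
For dominant $\La$, let $V(\La)$ be the Weyl module over $\kk$, with highest weight vector $\eta$. Let $\oV(\La)$ be its twist by the Chevalley involution, with lowest weight vector $\xi$. By \cite[14.3.2, 14.4.11]{Lu}, the map $u\mapsto u\xi$ induces an isomorphism
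\begin{equation}\label{presentation}
\bU^+\Big/\sum_{i\in I,\ n>\La(i)}\bU^+E_i^{(n)}\cong\oV(\La),
\end{equation}
where $\La(i)$ denotes the $i$-th coordinate of $\La$.

We identify the canonical bases of $\bff$ and $V(\La)$ with their crystals. By \cite[14.3.2]{Lu}, if $\varepsilon_i(b)=0$, then
\begin{equation}\label{triangular}
\theta_i^{(n)}b\in\tilde f_i^nb+\operatorname{span}\{b'\mid\varepsilon_i(b')>n\}.
\end{equation}
The same holds in $V(\La)$ with $F_i^{(n)}$ in place of $\theta_i^{(n)}$. Let $\bU_i^+$ be the span of the $E_i^{(n)}$. By \eqref{triangular} and its mirror image, $\bU^+$ is free as a left and as a right $\bU_i^+$-module.

The following result is proved in \cite[\S3]{Ka} over $\mathbb Q(v)$. It persists over $\kk$, because divided powers act on the canonical basis with coefficients in $\mbz[v,v^{-1}]$.

\begin{Thm}\label{kashiwara}
There are finite subsets $B_w$ of the canonical basis of $V(\La)$, indexed by the Weyl group, such that $B_1=\{\eta\}$ and the following hold.

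$(1)$ The span $V_w$ of $B_w$ is a $\bB$-submodule. If $s_iw<w$, it is stable under all $F_i^{(n)}$.

$(2)$ If $s_iw>w$, then $B_{s_iw}$ is the union of the $i$-strings which meet $B_w$.

$(3)$ An $i$-string which meets $B_w$ either lies in $B_w$ or meets it only in its highest weight element.
\end{Thm}

By \eqref{triangular} and descending induction on $\varepsilon_i$, it follows that
\begin{equation}\label{generation}
V_{s_iw}=\sum_{n\geq0}F_i^{(n)}V_w\qquad(s_iw>w).
\end{equation}

\section{Induction in rank one}

\subsection{The functors $H_i^n$}
Fix $i\in I$. Let $\sB_i$ be the category of locally finite $X$-graded $\bU_i^+$-modules, and let $\sG_i$ be the category of integrable $\bU_{\{i\}}$-modules. Restriction $\sG_i\to\sB_i$ has a right adjoint $H_i^0$, with counit $\ev:H_i^0(V)\to V$. Its derived functors $H^n_i$ commute with direct limits. The next lemma is well known (cf.\ \cite[\S4]{APW}). We include a proof, since we need it for all $\kk$ and $q$.

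\begin{Lem}\label{rankone}
$(1)$ For $T\in\sG_i$ and $V\in\sB_i$, we have $H_i^n(T\ot V)\cong T\ot H_i^n(V)$ and $H_i^n(V\ot T)\cong H_i^n(V)\ot T$.

$(2)$ We have $H_i^n=0$ for $n\geq2$, and
\[
\dim H_i^0(\kk_\la)=\max(1-\la_i,0),\qquad\dim H_i^1(\kk_\la)=\max(\la_i-1,0).
\]

$(3)$ Restriction identifies $\sG_i$ with a full subcategory of $\sB_i$ which is closed under extensions and direct summands.
\end{Lem}
\begin{proof}
For finite dimensional $T$, (1) follows from adjunction, since tensoring with $T$ preserves injectives. The general case follows by taking direct limits.

For (2), record only the $i$-th coordinate of each weight. Let $W(m)$, $m\geq0$, be the Weyl module of dimension $m+1$. Over $\bU_i^+$ it is generated by its lowest weight vector. By the universal property of Weyl modules, $H_i^0(\kk_m)$ is dual to $W(-m)$ for $m\leq0$ and is zero for $m>0$.

Let $m\leq1$. The injective hull $Y$ of $\kk_m$ has one dimensional weight spaces of weights $m,m-2,\ldots$. Its submodule $Y_n$ of dimension $n+1$ is isomorphic to $W(n)^*\ot\kk_{m-n}$. By (1),
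\[
\dim H_i^0(Y_n)=(n+1)(1-m+n)=\sum_{r=0}^n\dim H_i^0(\kk_{m-2r}).
\]
By left exactness, $H_i^0(Y_n)\to H_i^0(Y_n/\kk_m)$ is therefore onto. Passing to the limit gives $H_i^1(\kk_m)=0$. Hence $H_i^1$ vanishes on all modules with weights at most $1$. By dimension shifting along $\kk_m\subset Y$, so does $H_i^n$ for every $n\geq1$. In particular, $H_i^\bullet(\kk_1)=0$. For $m\geq2$, the exact sequence
\[
0\to\kk_m\to W(m-1)\ot\kk_1\to W(m-2)\to0
\]
gives $H_i^n(\kk_m)\cong H_i^{n-1}(W(m-2))$. This proves (2).

By (1) and (2), for $T\in\sG_i$ the map $\ev:H_i^0(T)\to T$ is bijective and $H_i^1(T)=0$. So restriction is fully faithful, and its image consists of the modules for which $\ev$ is bijective. Now (3) follows from the five lemma.
\end{proof}

We call a module \emph{$i$-integrable} if its restriction to $\bU_i^+$ lies in $\sG_i$. For finite dimensional $V\in\sB_i$, put
\[
\deg_iV=\sum_\mu\mu_i\dim V_\mu,\qquad V^\sharp=V\ot\kk_{\La_i},
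\]
and let $\chi_i(V)=\dim H_i^0(V)-\dim H_i^1(V)$. By Lemma \ref{rankone},
\begin{equation}\label{euler}
\chi_i(V)=\dim V-\deg_iV,\qquad\chi_i(V^\sharp)=-\deg_iV.
\end{equation}
If $V$ is $i$-integrable, then $H_i^\bullet(V^\sharp)=0$, and so $\deg_iV=0$.

\begin{Lem}\label{degree}
Let $V\in\sB_i$ be finite dimensional with $H_i^0(V^\sharp)=0$. Then $\ev:H_i^0(V)\to V$ is injective and $\deg_iV\geq0$. If $\deg_iV=0$, then $V$ is $i$-integrable.
\end{Lem}
\begin{proof}
The inequality follows from \eqref{euler}. Let $T=H_i^0(V)$, and let $Z$ and $Y$ be the kernel and the image of $\ev$. Since $H_i^0(\ev)$ is bijective, $H_i^0(Z)=0$. Since $H_i^\bullet(T^\sharp)=0$ and $H_i^0(Y^\sharp)\subseteq H_i^0(V^\sharp)=0$, we have $H_i^\bullet(Z^\sharp)=0$. Thus $\deg_iZ=0$ and $\dim Z=\chi_i(Z)\leq0$, so $Z=0$. If $\deg_iV=0$, then $\dim T\geq\chi_i(V)=\dim V$, and $\ev$ is bijective.
\end{proof}

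\subsection{The maps $a_V$}
Let $j\neq i$ and $s\geq1$. The adjoint action of $E_i^{(r)}$ sends $E_j^{(s)}$ to
\[
y_r=\sum_{a+b=r}(-1)^bq_i^{b(r-1+sc_{ij})}E_i^{(a)}E_j^{(s)}E_i^{(b)}\in\bU^+.
\]
The higher order Serre relations \cite[7.1.5]{Lu} say that $y_r=0$ for $r>-sc_{ij}$. Let $D=D_{j,s}\in\sG_i$ be the Weyl module with a lowest weight vector $\zeta$ of weight $s\al_j$. It has the basis $E_i^{(r)}\zeta$, $0\leq r\leq-sc_{ij}$. For any integrable $\bB$-module $V$, we therefore get a map
\[
a_V:D\ot V\to V,\qquad E_i^{(r)}\zeta\ot x\mapsto y_rx.
\]
It is natural in $V$ and satisfies $a_V(\zeta\ot x)=E_j^{(s)}x$. It is $\bU_i^+$-linear, by the Hopf algebra identity $uy=\sum\operatorname{ad}(u_{(1)})(y)\,u_{(2)}$.

\begin{Lem}\label{serre}
Let $V$ be an integrable $\bB$-module. Then the image of $\ev:H_i^0(V)\to V$ is a $\bB$-submodule.
\end{Lem}
\begin{proof}
This image contains the image of every $\sB_i$-morphism from an $i$-integrable module to $V$. Apply this to $a_V\circ(1\ot\ev):D_{j,s}\ot H_i^0(V)\to V$.
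\end{proof}

\section{An extension criterion and a vanishing theorem}

\subsection{Quotients of Demazure modules}
\begin{Lem}\label{demazure}
Let $s_iw>w$ and $Q=V_{s_iw}/V_w$. Then
\[
\Ext^n_{\sB_i}(T\ot Q,T')=0\qquad\text{for all }T,T'\in\sG_i\text{ and }n\geq0.
\]
\end{Lem}
\begin{proof}
A $\sB_i$-morphism from an object of $\sG_i$ to $Q^*\subseteq V_{s_iw}^*$ has as its image a $\sG_i$-submodule of $V_{s_iw}^*$ which annihilates $V_w$. This image is zero by \eqref{generation}. Hence $H_i^0(Q^*)=0$.

By Theorem \ref{kashiwara}, $B_{s_iw}\setminus B_w$ is a union of $i$-strings with the highest weight element removed. The weights $l-2,l-4,\ldots,-l$ of such a string contribute $(l-1)+(l-3)+\cdots+(1-l)=0$ to $\chi_i(Q^*)$. Hence $H_i^\bullet(Q^*)=0$, and so $H_i^\bullet(T'\ot Q^*)=0$. Now $\Ext^n_{\sB_i}(T\ot Q,T')\cong\Ext^n_{\sB_i}(T,T'\ot Q^*)$, which vanishes by the spectral sequence of the adjunction.
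\end{proof}

\subsection{An extension criterion}\label{criterion}
Let $J\subseteq I$. Choose a sequence $i_1,i_2,\ldots$ in $J$ in which every element of $J$ occurs infinitely often (the empty sequence if $J=\emptyset$). Let $w_0=1$, and let $w_r$ be the longer of $w_{r-1}$ and $s_{i_r}w_{r-1}$. By Theorem \ref{kashiwara}, the union $V_J(\La)=\bigcup_rV_{w_r}$ is a $\bP_J$-submodule of $V(\La)$. For dominant $\La'$ and $\La$, we consider the integrable $\bP_J$-module
\[
Z_J(\La',\La)=\oV(\La')\ot V_J(\La).
\]
For $J=I$ these are the modules of \cite[23.3]{Lu}.

\begin{Prop}\label{extension}
Let $V$ be an integrable $\bB$-module which is $i$-integrable for all $i\in J$.

$(1)$ Let $x\in V_\mu$. If all coordinates of $\La'$ are large enough, there is a $\bB$-linear map $Z_J(\La',\La'+\mu)\to V$ sending $\xi\ot\eta$ to $x$.

$(2)$ The action of $\bB$ on $V$ extends uniquely to an integrable action of $\bP_J$.

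Consequently, restriction from integrable $\bP_J$-modules to integrable $\bB$-modules is fully faithful, and its image is closed under extensions.
\end{Prop}
\begin{proof}
Put $T=\oV(\La')$ and $\La=\La'+\mu$. By \eqref{presentation}, there is a $\bB$-linear map $\phi_0:T\ot\kk\eta\to V$ sending $\xi\ot\eta$ to $x$. Suppose that $\phi_0$ has been extended to a $\bB$-linear map $\phi_{r-1}:T\ot V_{w_{r-1}}\to V$, and let $i=i_r$. By Lemma \ref{demazure}, $\phi_{r-1}$ extends to a $\bU_i^+$-linear map $\phi_r:T\ot V_{w_r}\to V$.

Let $j\neq i$ and $s\geq1$. The two $\bU_i^+$-linear maps
\[
\phi_r\circ a_{T\ot V_{w_r}},\quad a_V\circ(1\ot\phi_r):\ D_{j,s}\ot T\ot V_{w_r}\to V
\]
agree on $D_{j,s}\ot T\ot V_{w_{r-1}}$. By Lemma \ref{demazure} they are equal. So $\phi_r$ commutes with $E_j^{(s)}$, and is therefore $\bB$-linear. This proves (1).

By (1), there is a $\bB$-linear surjection onto $V$ from a direct sum of modules $Z_J(\La',\La)$. By Lemma \ref{rankone}(3), it commutes with $F_i^{(n)}$ for $i\in J$. Hence its kernel is a $\bP_J$-submodule, and the action extends. The remaining assertions follow from Lemma \ref{rankone}(3).
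\end{proof}

\subsection{A vanishing theorem}
Let $\kk\langle m\rangle$ be the trivial module placed in degree $m$. For a graded $\bB$-module $V$, put
\[
e_m^n(V)=\Ext^n(V,\kk\langle m\rangle),
\]
computed in the category of all graded $\bB$-modules. This is the dual of the component of weight $(0,m)$ of $\Tor_n^{\bU^+}(\kk,V)$.

\begin{Lem}\label{acyclic}
Let $\mu\in\widetilde X$ and $m\in\mbz$. If all coordinates $\La'(i)$ are large enough, then $e_m^n(Z_J(\La',\La'+\mu))=0$ for all $n\geq1$.
\end{Lem}
\begin{proof}
Let $i$ and $Q$ be as in Lemma \ref{demazure}. We first claim that
\begin{equation}\label{claim}
e_m^n(T\ot Q)=0\quad(n\geq0)
\end{equation}
for every $i$-integrable graded $\bB$-module $T$.

Let $R=\bU^+\ot_{\bU_i^+}\kk$. Write $R=\bigoplus_{d\geq0}R_d$ according to the total degree in the $E_j$ with $j\neq i$. Then $R_0=\kk$. By \eqref{presentation}, $R_d$ is a direct summand in $\sB_i$ of $\oV(\La)\ot\kk_\La$, where $\La=d\sum_{j\neq i}\La_j$. Hence $R$ and its $\bB$-submodule $R_+=\bigoplus_{d>0}R_d$ are $i$-integrable.

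For a $\bB$-module $Y$, the map $\bU^+\ot_{\bU_i^+}Y\to R\ot Y$ given by $u\ot y\mapsto u(1\ot y)$ is unitriangular, and hence an isomorphism. Since $\bU^+$ is free over $\bU_i^+$, we get
\[
\Tor_n^{\bU^+}(\kk,R\ot Y)\cong\Tor_n^{\bU_i^+}(\kk,Y).
\]
The graded dual of a minimal free resolution of $\kk$ over $\bU_i^+$ is an injective resolution in $\sB_i$. So for $Y=T\ot Q$, Lemma \ref{demazure} gives
\[
e_m^n(R\ot T\ot Q)\cong\Ext^n_{\sB_i}(T\ot Q,\kk\langle m\rangle)=0.
\]
The exact sequence $0\to R_+\to R\to\kk\to0$ now shows that $e_m^0(T\ot Q)=0$ and that $e_m^{n+1}(T\ot Q)\cong e_m^n(R_+\ot T\ot Q)$. Induction on $n$ proves \eqref{claim}.

Let $\La=\La'+\mu$. Since $\Tor$ commutes with direct limits, \eqref{claim} implies that
\[
e_m^n(Z_J(\La',\La))\cong e_m^n(\oV(\La')\ot\kk_\La).
\]
By \eqref{presentation}, the last module is the quotient of a free module by a submodule $Y'$ whose weights have the form $\mu+\sum n_i\widetilde\al_i$, with $n_i\geq0$ and $\sum n_i>\min_i\La'(i)$. The weights of $\Tor^{\bU^+}_\bullet(\kk,Y')$ have the same form. If $\La'$ is large enough, then $(0,m)$ is not among them, and the lemma follows.
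\end{proof}

\begin{Thm}\label{vanishing}
Let $n\geq1$.

$(1)$ We have $e_m^n(\kk)=0$ for all $m\in\mbz$. Hence $\Ext^n(\kk,\kk)=0$ in the category of all $\bB$-modules.

$(2)$ If $J\neq I$, then $\Ext^n_{\sN_J}(\kk,\kk)=0$.
\end{Thm}
\begin{proof}
Let $\sA$ be either the category of integrable graded $\bU$-modules, or the category of finite dimensional graded $\bP_J$-modules with $J\neq I$. We claim that each object of $\sA$ is a quotient of an object of $\sA$ on which $e_m^n$ vanishes for all $n\geq1$.

In the first case this follows from Proposition \ref{extension} and Lemma \ref{acyclic}. In the second case, replace each $Z=Z_J(\La',\La)$ by $Z/Z_{>d}$, where $Z_{>d}$ is the part of degree greater than a large integer $d$. This part is a $\bP_J$-submodule because $0\notin J$. The quotient is finite dimensional because $I\setminus\{0\}$ is of finite type. Finally, $e_m^\bullet(Z_{>d})=0$ for $d\geq m$. This proves the claim.

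Thus $e_m^\bullet$ is a universal $\delta$-functor on $\sA$. So is the Yoneda functor $\Ext_\sA^\bullet(-,\kk\langle m\rangle)$. The two agree in degree zero by Proposition \ref{extension}, and therefore
\begin{equation}\label{compare}
\Ext^n_\sA(\kk,\kk\langle m\rangle)\cong e_m^n(\kk).
\end{equation}
In the first case, the Chevalley involution gives an autoequivalence of $\sA$ which interchanges $\kk\langle m\rangle$ and $\kk\langle-m\rangle$. Hence $e_m^n(\kk)\cong e_{-m}^n(\kk)$. But the weights of $\Tor_n^{\bU^+}(\kk,\kk)$ are nonempty sums of the $\widetilde\al_i$, and $(0,m)$ is not such a sum if $m\leq0$. So $e_m^n(\kk)=0$ for all $m$. On forgetting the degree, $\Ext^n(\kk,\kk)$ becomes the product of these groups. This proves (1).

For (2), let $N\in\sN_J$. Make $N[z]/z^dN[z]$ into a graded module by letting $E_0^{(s)}$ act as $z^sE_0^{(s)}$, with the other generators unchanged. For large $d$, the homogeneous components of the matrix coefficients of $N$ are matrix coefficients of this module. Hence $\sO(\sN_J)$ is a graded coalgebra, and its finite dimensional graded comodules form the second category $\sA$ above. Its cobar complex splits by degree, so
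\[
\Ext^n_{\sN_J}(\kk,\kk)\cong\bigoplus_m\Ext^n_\sA(\kk,\kk\langle m\rangle).
\]
This vanishes by \eqref{compare} and (1).
\end{proof}

\section{Finite dimensional representations of the Borel subalgebra}

In this section $\Hom$ and $\Ext$ are taken in the category of locally finite $\bB$-modules. A module is \emph{trivial} if it is a direct sum of copies of $\kk$.

\subsection{Irreducible $\bB$-modules}
\begin{Lem}\label{submodules}
Let $M\in\sC$. Then all weights of $M$ have level zero, and every $\bB$-submodule of $M$ is a $\bU$-submodule. If $M$ is nilpotent, then it is trivial.
\end{Lem}
\begin{proof}
The module $M$ is the direct sum of its components $M^\ell$ of level $\ell$. Since $\ell\dim M^\ell=\sum_ia_i^\vee\deg_iM^\ell=0$, only $\ell=0$ occurs.

Let $V\subseteq M$ be a $\bB$-submodule. For each $i$ we have $H_i^0(V^\sharp)\subseteq H_i^0(M^\sharp)=0$, so $\deg_iV\geq0$ by Lemma \ref{degree}. But $\sum_ia_i^\vee\deg_iV=0$. Hence $\deg_iV=0$ and $V$ is $i$-integrable for all $i$. By Lemma \ref{rankone}(3), $V$ is a $\bU$-submodule.

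If $M$ is nilpotent, it follows that its composition factors $\kk_\la$ are $\bU$-modules, which forces $\la=0$. So $0$ is the only weight of $M$, and $M$ is trivial.
\end{proof}

\begin{Lem}\label{simple}
Every irreducible object of $\sC_\emptyset$ has the form $L\ot\kk_\la$, with $L\in\sC$ and $\la\in X$.
\end{Lem}
\begin{proof}
Let $V$ be irreducible. The module $H_i^0(V\ot\kk_{t\La_i})$ is zero for $t\gg0$, and it is nonzero for $t\ll0$ by \eqref{euler}. Let $t_i$ be the largest $t$ for which it is nonzero. Put $\la=-\sum t_i\La_i$ and $L=V\ot\kk_{-\la}$.

Fix $i$. The modules $\kk_{t\La_j}$ with $j\neq i$ are $i$-integrable, so $H_i^0(L)\neq0$ and $H_i^0(L^\sharp)=0$. By Lemma \ref{degree}, $\ev:H_i^0(L)\to L$ is injective. By Lemma \ref{serre} and the irreducibility of $L$, it is surjective. Thus $L$ is $i$-integrable for every $i$, and Proposition \ref{extension} shows that $L\in\sC$.
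\end{proof}

\subsection{Extensions by nilpotent modules}
\begin{Lem}\label{split}
Let $M\in\sC$ have no nonzero trivial submodule. If $\la\neq0$, then $\Ext^1(\kk_\la,M)=0$.
\end{Lem}
\begin{proof}
We prove the dual statement: if $M$ has no nonzero trivial quotient and $\la\neq0$, then every exact sequence
\[
0\to\kk_\la\to Y\to M\to0
\]
of $\bB$-modules splits. If $\la$ has nonzero level, decompose $Y$ by level. Otherwise there is an $i$ with $\la_i>0$, so that $H_i^0(\kk_\la)=0$. Then the map $H_i^0(Y)\to H_i^0(M)=M$ is injective. Hence the image $Y'$ of $\ev:H_i^0(Y)\to Y$ maps injectively to $M$. By Lemma \ref{serre}, $Y'$ is a $\bB$-submodule.

For $j\neq i$, the map $a_Y:D_{j,s}\ot Y\to Y$ vanishes on $D_{j,s}\ot\kk_\la$. So it factors through the $i$-integrable module $D_{j,s}\ot M$, and its image lies in $Y'$. Thus $E_j^{(s)}$ acts as zero on $M/Y'$ for all $j\neq i$ and $s\geq1$, and $M/Y'$ is nilpotent. By Lemma \ref{submodules}, $M/Y'$ is a trivial $\bU$-module, and hence zero. So $Y'$ splits the sequence.
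\end{proof}

From now on we write $\sO=\sO(\sC)$. Its unit spans a trivial submodule $\kk\subseteq\sO$.

\begin{Prop}\label{key}
For $N\in\sN_\emptyset$ and $n=0,1$, the map $\Ext^n(N,\kk)\to\Ext^n(N,\sO)$ is bijective.
\end{Prop}
\begin{proof}
Let $\bar\sO=\sO/\kk$. By the long exact sequence and induction on $\dim N$, it suffices to show that
\[
\Hom(\kk_\la,\bar\sO)=0=\Ext^1(\kk_\la,\bar\sO)\qquad(\la\in X).
\]
We have $\Hom(\kk,\sO)=\kk$ and $\Ext^1(\kk,\kk)=0$. So $\bar\sO$ has no nonzero trivial submodule, and the first equality follows from Lemma \ref{submodules}. For $\la\neq0$, the second follows from Lemma \ref{split} by taking a direct limit.

Let $\la=0$, and let $M$ run through the finite dimensional $\bU$-submodules of $\sO$ which contain $\kk$. Extensions between finite dimensional modules may be computed in the category of all $\bB$-modules, where $\Ext^2(\kk,\kk)=0$ by Theorem \ref{vanishing}(1). Hence $\Ext^1(\kk,M)\to\Ext^1(\kk,M/\kk)$ is onto. Moreover, $\Ext^1(\kk,M)=\Ext^1_\sC(\kk,M)$ by Proposition \ref{extension}. In the limit, $\Ext^1(\kk,\bar\sO)$ is a quotient of $\Ext^1_\sC(\kk,\sO)=0$.
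\end{proof}

\section{Factorization of the category $\sC_J$}

For the rest of the paper $J\neq I$.

\subsection{The factorization theorem}
For $V\in\sC_J$, define
\[
\tau_V^J:\Hom_{\bP_J}(V,\sO\ot\sO(\sN_J))\to\Hom_\kk(V,\kk),\qquad\phi\mapsto(\epsilon\ot\epsilon)\phi.
\]

\begin{Lem}\label{borel}
The map $\tau_V^\emptyset$ is bijective for every $V\in\sC_\emptyset$.
\end{Lem}
\begin{proof}
Write $\sO'=\sO(\sN_\emptyset)$, and let $n\in\{0,1\}$. For a finite dimensional submodule $N\subseteq\sO'$, Proposition \ref{key} gives isomorphisms
\[
\Ext^n(\kk_\la,\sO\ot N)\cong\Ext^n(\kk_\la\ot{}^*N,\sO)\cong\Ext^n(\kk_\la\ot{}^*N,\kk)\cong\Ext^n(\kk_\la,N),
\]
natural in $N$. Hence $\Ext^n(\kk_\la,\sO\ot\sO')\cong\Ext^n(\kk_\la,\sO')$. This is one dimensional for $n=0$. It is zero for $n=1$, since $\sN_\emptyset$ is closed under extensions.

Let $V=L\ot\kk_\la$ be irreducible, as in Lemma \ref{simple}. By \eqref{regular},
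\[
\Ext^n(V,\sO\ot\sO')\cong\Ext^n(\kk_\la,{}^*L\ot\sO\ot\sO')\cong\Ext^n(\kk_\la,\sO')^{\oplus\dim L}.
\]
Therefore $\Hom(V,\sO\ot\sO')$ has dimension $\dim V$, and $\Ext^1(V,\sO\ot\sO')=0$. Tensor products of maps $L\to\sO$ and $\kk_\la\to\sO'$ show that $\tau_V^\emptyset$ is onto, so it is bijective.

The vanishing of $\Ext^1$ on irreducible modules implies that $\Hom(-,\sO\ot\sO')$ is exact on $\sC_\emptyset$. Since $\tau_V^\emptyset$ is natural in $V$, the lemma follows by induction on the length of $V$.
\end{proof}

\begin{Lem}\label{parabolic}
The map $\tau_V^J$ is bijective for every $V\in\sC_J$.
\end{Lem}
\begin{proof}
Let $T$ be a locally finite $\bP_J$-module. An invariant vector of $T\ot N$, with $N\in\sN_J$, is the same as a homomorphism ${}^*N\to T$. So it lies in $\Gamma(T)\ot N$. By Lemma \ref{nil}(1), $\Gamma(T)$ is a union of objects of $\sN_J$. It follows from \eqref{regular} that $1\ot\epsilon$ maps the invariants of $T\ot\sO(\sN_J)$ bijectively onto $\Gamma(T)$.

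Take $T={}^*V\ot\sO$. Then the invariants form the source of $\tau_V^J$, and $\tau^J_V$ is identified with the map
\[
1\ot\epsilon:\Gamma({}^*V\ot\sO)\to{}^*V.
\]
This map depends only on the restriction of $V$ to $\bB$. The same identification for $J=\emptyset$, together with Lemma \ref{borel}, shows that it is bijective.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{main}
Let $C$ be of any affine type, let $J\subsetneq I$, let $\kk$ be any field and let $q\in\kk^\times$. Then multiplication
\[
\sO(\sC)\ot\sO(\sN_J)\to\sO(\sC_J)
\]
is an isomorphism of coalgebras. Hence $M\boxtimes N\mapsto M\ot N$ defines an equivalence of abelian categories $\sC\boxtimes\sN_J\simeq\sC_J$. The same holds with the two factors in the opposite order.
\end{Thm}
\begin{proof}
Multiplication is a homomorphism of coalgebras and of locally finite $\bP_J$-modules. Applying $\Hom_{\bP_J}(V,-)$ to it and using \eqref{regular}, we obtain $\tau_V^J$. By Lemma \ref{parabolic}, this is bijective for every $V\in\sC_J$. So the kernel of multiplication has no nonzero finite dimensional submodule, and its image contains every finite dimensional submodule of $\sO(\sC_J)$. Thus multiplication is bijective. The induced functor on comodules sends $M\boxtimes N$ to $M\ot N$. The last assertion follows by taking duals.
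\end{proof}

\subsection{A classification of the irreducible $\bP_J$-modules}
\begin{Thm}\label{classification}
For every irreducible $L\in\sC$ and every $\la\in X_J^+$, the $\bP_J$-module $L\ot E(\la)$ is irreducible. Every irreducible object of $\sC_J$ is of this form, for a unique $\la$ and for an $L$ which is unique up to isomorphism. The same holds for the modules $E(\la)\ot L$.
\end{Thm}
\begin{proof}
By Lemma \ref{nil}(2), the $E(\la)$ are the irreducible $\sO(\sN_J)$-comodules, and their endomorphism algebras are equal to $\kk$. Hence the $L\boxtimes E(\la)$ form a complete set of pairwise nonisomorphic irreducible comodules over $\sO(\sC)\ot\sO(\sN_J)$. Now apply Theorem \ref{main}.
\end{proof}

In particular, when $\kk=\mbc$ and $q$ is not a root of unity, the finite dimensional irreducible $\bU(\mathfrak g[t])$-modules of type $1$ are parametrized by a tuple of Drinfeld polynomials and a dominant weight of $\mathfrak g$. Their characters are products of a character of $\bU$ and a Weyl character.

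\subsection{Rigidity}
\begin{Thm}\label{rigidity}
Let $M,M'\in\sC$, let $N,N'\in\sN_J$ and let $n\geq0$.

$(1)$ There is an isomorphism
\[
\Ext^n_{\sC_J}(M\ot N,M'\ot N')\cong\bigoplus_{a+b=n}\Ext^a_\sC(M,M')\ot\Ext^b_{\sN_J}(N,N').
\]

$(2)$ Restriction induces an isomorphism $\Ext^n_\sC(M,M')\cong\Ext^n_{\sC_J}(M,M')$.

$(3)$ A module $V\in\sC_J$ extends to $\bU$ if and only if all its composition factors $L\ot E(\la)$ have $\la=0$. The extension is unique and has the same submodules as $V$.
\end{Thm}
\begin{proof}
By Theorem \ref{main}, the tensor product of injective resolutions of $M'$ and $N'$ is an injective resolution of $M'\ot N'$. So (1) is the K\"unneth formula. Taking $N=N'=\kk$ and using Theorem \ref{vanishing}(2), we obtain (2). Assertion (3) follows from Proposition \ref{extension}, Lemma \ref{submodules} and Theorem \ref{classification}.
\end{proof}

\section{Tensor structure and relation with quantum affine $\mathfrak{gl}_n$}

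\subsection{The tensor structure}
Let $\sC_J^0$ and $\sN_J^0$ be the subcategories of modules of level zero. All objects of $\sC$ have level zero, so Theorem \ref{main} restricts to an equivalence $\sC\boxtimes\sN_J^0\simeq\sC_J^0$.

\begin{Thm}\label{monoidal}
If $\kk$ is algebraically closed and $q$ is not a root of unity, then the equivalence $\sC\boxtimes\sN_J^0\simeq\sC_J^0$ is monoidal.
\end{Thm}
\begin{proof}
By Tanisaki's theorem \cite{Ta}, the Drinfeld pairing on $\bff$ is nondegenerate when $q$ is not a root of unity. Hence each component $\Theta_\nu\in\bU_\nu^-\ot\bU_\nu^+$ of the quasi-$R$-matrix $\Theta$ of \cite[4.1.2]{Lu} specializes to $\kk$. The weights of level zero carry a symmetric bilinear form with $(\al_i,\mu)=d_i\mu_i$. Its values lie in $\frac1e\mbz$ for some $e\geq 1$, and we fix an $e$-th root of $q$. For $M\in\sC$ and $N\in\sN_J^0$, define
\[
c_{N,M}:N\ot M\to M\ot N,\qquad y\ot x\mapsto q^{-(\la,\mu)}\,\Theta(x\ot y),
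\]
where $y\in N_\la$ and $x\in M_\mu$. The sum is finite because $N$ is nilpotent. The map is natural, and it is invertible because $\Theta$ is unitriangular.

Consider the identities $\Delta(u)\Theta=\Theta\bar\Delta(u)$ for $u=E_i$ ($i\in I$) and $u=F_j$ ($j\in J$), and the formulas for the coproducts of $\Theta$ \cite[4.1.2, 4.2.2]{Lu}. In the factors which act on nilpotent modules, they involve only operators from $\bP_J$. So the computations of \cite[32.1.5, 32.2.4]{Lu} apply unchanged. They show that $c_{N,M}$ is $\bP_J$-linear and satisfies both hexagon identities. Therefore the maps
\[
1\ot c_{N,M'}\ot1:(M\ot N)\ot(M'\ot N')\to(M\ot M')\ot(N\ot N')
\]
define a monoidal structure on the equivalence.
\end{proof}

If the equivalence is monoidal, then $M\ot N\cong N\ot M$ for all $M\in\sC$ and $N\in\sN_J^0$. The next result shows that the assumption on $q$ cannot be dropped.

\begin{Prop}\label{example}
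Let $\kk=\mbc$ and $q^2=-1$. Let $C$ be of type $A_1^{(1)}$, with $I=\{0,1\}$ and $J=\{1\}$. Then there are $M\in\sC$ and $N\in\sN_J^0$ such that $M\ot N\not\cong N\ot M$.
\end{Prop}
\begin{proof}
Pull back the three dimensional Weyl module of $\bU_{\{0\}}$ along the two evaluation maps $E_1^{(s)}\mapsto(\pm1)^sF_0^{(s)}$, $F_1^{(s)}\mapsto(\pm1)^sE_0^{(s)}$. Since $q+q^{-1}=0$, the zero weight space of the direct sum of these two modules is a trivial submodule. Together with the two diagonal extremal vectors, it spans a four dimensional submodule. Let $M$ be the quotient of this submodule by the antidiagonal line of weight zero. It has a basis $x_-,x,x_+$ of weights $-\al_0,0,\al_0$, with
\[
E_0x_-=x,\qquad E_0^{(2)}x_-=x_+,\qquad E_0x=0,\qquad E_1M=0.
\]
Let $N$ be the quotient of $\oV(\La_0)\ot\kk_{\La_0}$ by its part of degree at least $2$ in $E_0$. This is an object of $\sN_J^0$ with basis
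\[
y_0=\xi\ot1,\qquad y_1=E_0y_0,\qquad y_2=E_1y_1,\qquad y_3=E_1^{(2)}y_1,
\]
and $E_1y_0=E_1y_2=0$.

Put $u=E_1E_0^{(2)}-q^{-1}E_0E_1E_0$. The weight space of $M\ot N$ of weight $-\al_0$ is spanned by $x_-\ot y_0$, $x_-\ot y_2$ and $x\ot y_3$. Both terms of $u$ kill the last two vectors. By \eqref{coproduct},
\[
E_1E_0^{(2)}(x_-\ot y_0)=q^{-1}x\ot y_2,\qquad E_0E_1E_0(x_-\ot y_0)=x\ot y_2.
\]
So $u$ kills this weight space. In $N\ot M$, however,
\[
E_1E_0^{(2)}(y_0\ot x_-)=q\,y_2\ot x,\qquad E_0E_1E_0(y_0\ot x_-)=y_2\ot x.
\]
Hence $u(y_0\ot x_-)=(q-q^{-1})\,y_2\ot x\neq0$, and the two modules are not isomorphic.
\end{proof}

We have not determined the exact set of roots of unity at which the conclusion of Theorem \ref{monoidal} holds.

\subsection{Polynomial representations of $\bU_{\mathbf v}(\mathfrak{gl}_n[t])$}
Let $\mathbf v\in\mbc^\times$ not be a root of unity. We use the notation of \cite[\S9]{Fu}. For a dominant $n$-tuple of polynomials $\bQ$ and a partition $\mu$ with at most $n$ parts, $V(\bQ,\mu)$ is the corresponding polynomial irreducible $\bU_{\mathbf v}(\mathfrak{gl}_n[t])$-module. Let $s_\mu$ be the Schur polynomial in $n$ variables.

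\begin{Coro}\label{gln}
For all $\bQ$ and $\mu$, we have $V(\bQ,\mu)\cong L(\bQ)\ot E(\mu)$. In particular, $\operatorname{ch}V(\bQ,\mu)=s_\mu\cdot\operatorname{ch}L(\bQ)$.
\end{Coro}
\begin{proof}
For $n=1$ all these modules are one dimensional, so assume $n\geq2$. By \cite{FM} (see \cite[Th.~9.12]{Fu}), $L(\bQ)$ is irreducible over quantum affine $\mathfrak{sl}_n$. The module $E(\mu)$ is irreducible over quantum $\mathfrak{sl}_n$, and $E_0$ acts on it as zero. The comultiplication in \cite{Fu} is opposite to ours, but Theorem \ref{classification} covers both orders. Hence $L(\bQ)\ot E(\mu)$ is irreducible already over $\bU_{\mathbf v}(\mathfrak{sl}_n[t])$. By the proof of \cite[Th.~9.19]{Fu}, it has $V(\bQ,\mu)$ as a subquotient, so the two are isomorphic.
\end{proof}

\end{document}
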